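\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\bph}{\bm{\varphi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mean}{\overline{m}}

\begin{document}

\title{On the separation property for the Cahn-Hilliard equation with\\
dynamic boundary condition and singular potential:\\ a proof by comparison}
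\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Cahn-Hilliard equation with singular potentials and
kinetic rate dependent dynamic boundary conditions. Lv and Wu proved that its
weak solutions separate from the pure phases, instantaneously in two dimensions
and eventually in three. We derive both statements from one inequality, obtained
by comparing the phase function with the solution of a linear elliptic problem.
The proof uses no De Giorgi iteration, no $L^p$-estimate ($p>1$) of the singular
term, no uniform $H^2$-estimate of the solution and no information on steady
states. It covers all the parameters and potentials of Lv and Wu, and gives
separation constants independent of the initial energy. We also include proofs
of their results on regularity and convergence to equilibrium.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\in\{2,3\}$, be a bounded domain with smooth
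boundary $\Gamma$ and outer normal $\mathbf{n}$. This paper concerns the
Cahn-Hilliard equation \cite{CH}
\begin{equation}\label{CH}
\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+F'(\varphi)
\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
coupled with the dynamic boundary conditions
\begin{equation}\label{BC}
\left\{\begin{array}{l}
\partial_t\psi=\sigma\Delta_\Gamma\theta-\dn\mu,\qquad
\theta=\dn\varphi-\Delta_\Gamma\psi+G'(\psi),\\[1mm]
\psi=\varphi|_\Gamma,\qquad L\dn\mu=\theta-\mu|_\Gamma
\end{array}\right.
\qquad\text{on }\Gamma\times(0,\infty),
\end{equation}
and the initial condition $(\varphi,\psi)|_{t=0}=(\varphi_0,\psi_0)$.
The phase function $\varphi$ describes the composition of a binary mixture, with
pure phases $\pm1$, and $\mu$, $\theta$ are the bulk and boundary chemical
potentials. The constants $1/L$ and $\sigma$ are a kinetic rate and a surface
diffusion coefficient. We assume throughout that
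\begin{equation}\label{choice}
L>0,\ \sigma>0\qquad\text{or}\qquad L=0,\ \sigma\ge0 .
\end{equation}
The evolution conserves the total mass and dissipates the free energy
\[
E(\varphi,\psi)=\int_\Omega\Big(\frac12|\nabla\varphi|^2+F(\varphi)\Big)\dd x
+\int_\Gamma\Big(\frac12|\nabla_\Gamma\psi|^2+G(\psi)\Big)\dd S .
\]
We write $F'=\beta+\pi$ and $G'=\beta_\Gamma+\pi_\Gamma$, where $\pi,\pi_\Gamma$
are Lipschitz and $\beta,\beta_\Gamma$ are increasing and blow up at $\pm1$.
The logarithmic potential corresponds to
$\beta(r)=\frac{\Theta}{2}\ln\frac{1+r}{1-r}$.

We recall some earlier work. The model with $L=0$ is studied in \cite{GMS}, and
the one with $L>0$ was introduced in \cite{KLLM}. For well-posedness with
singular potentials, see \cite{CF,LW0}. Fukao and Wu \cite{FW} investigated
separation and long-time behavior when $L=0$. Lv and Wu \cite{LW} treated the
whole range \eqref{choice} and obtained the following results.
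\begin{itemize}
\item[(1)] Regularity and separation. Weak solutions regularize for $t>0$
(Theorem \ref{T:reg}). They stay at a positive distance from $\pm1$ for large
times (Theorem \ref{T:ev}), and from any positive time on if $d=2$ and $\beta$
satisfies a mild growth condition (Theorem \ref{T:inst}).
\item[(2)] Convergence to equilibrium. For analytic potentials, each weak
solution tends to one steady state (Theorem \ref{T:conv}).
\end{itemize}
The separation theorems are the core of \cite{LW}, and our purpose is to give a
simpler proof of them.

The known proofs of instantaneous separation in two dimensions start from $L^p$
or exponential integrability estimates for $\beta(\varphi)$. In
\cite{MZ,GGM,GGG,FW} these are combined with a pointwise bound of $\beta'$ in
terms of $\beta$. Gal and Poiatti \cite{GP} removed that hypothesis by a
De Giorgi iteration, in which the $L^p$-estimates make the first level set
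small. This is the route of \cite{LW}; see also \cite{LW2}. Eventual separation
is proved either through the $\omega$-limit set and the separation of steady
states \cite{AW,FW,LW,KPSY}, or again by iteration \cite{GP,LW,GOPW}.

We replace these arguments by the inequality
\begin{equation}\label{key-intro}
\|\bph\|_{\infty}\le k+C_0\big\|\big(|\bm f|-\Lambda(k)\big)^+\big\|_{2},
\qquad 0<k<1 .
\end{equation}
Here $\bph=(\varphi,\psi)$, $\bm f=(\mu-\pi(\varphi),\theta-\pi_\Gamma(\psi))$,
and $\Lambda(k)$ is the least of the numbers $|\beta(\pm k)|$,
$|\beta_\Gamma(\pm k)|$. The singular term absorbs $\bm f$ up to the height
$\Lambda(k)$, and the excess is handled by a \emph{linear} equation, for which
$H^2\subset L^\infty$ is enough. Take $k=1-2\delta$. For $d=2$, Trudinger's
inequality makes the last term in \eqref{key-intro} smaller than $\delta$. For
large times the same holds in both dimensions, because the chemical potential is
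close to a bounded constant. One test function proves \eqref{key-intro}, and the
only input from the evolution is the basic estimate of the chemical potential.

Several ingredients are borrowed. When $|\bm f|\le\Lambda(k)$, inequality
\eqref{key-intro} is the familiar maximum principle with a constant barrier; see
\cite[Proposition 6.1]{AW}, \cite[Lemma 4.1]{FW} and \cite[Section 5]{GKS}.
Splitting a datum into a bounded part and a small remainder is a classical
device for semilinear equations (cf.\ \cite{BM}). The growth condition on
$\beta$, the choice of an exponent $p=|\ln\delta|$, and the removal of the mean
of $\mu$ for large times all come from \cite{GP}. The contribution here is the
barrier that leads to \eqref{key-intro}, which we have not seen used for this
problem. Sections \ref{S:reg} and \ref{S:long} follow standard methods
\cite{MZ,FW,LW,Simon}. They are written out so that no estimate of \cite{LW}
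has to be quoted.

Section \ref{S:main} contains the setting and the statements. Section
\ref{S:reg} deals with regularity, Section \ref{S:sep} with separation, and
Section \ref{S:long} with convergence. The Appendix states the classical tools.
The separation theorems need only Sections \ref{S:diss} and \ref{S:sep}.

\section{Main results}\label{S:main}

\subsection{Preliminaries and basic settings}

Bold letters denote pairs $\bm y=(y,y_\Gamma)$. We view
$\cL^p=L^p(\Omega)\times L^p(\Gamma)$ as the Lebesgue space of the measure
$\mathrm{d}x+\mathrm{d}S$ on $\Omega\cup\Gamma$, with norm $\|\cdot\|_p$ and,
for $p=2$, inner product $(\cdot,\cdot)$. Inequalities, absolute values and
positive parts are taken componentwise, and a number $c$ is identified with
$(c,c)$. We denote the mean for this measure by $\mean(\bm y)$ and put
$\bP\bm y=\bm y-\mean(\bm y)$. The subscript $(0)$ indicates zero mean. For
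$j=1,2$, let
\[
\cV^j=\{\bm y\in H^j(\Omega)\times H^j(\Gamma):y|_\Gamma=y_\Gamma\},\qquad
\cW^j=\begin{cases}
H^j(\Omega)\times H^j(\Gamma),&L>0,\ \sigma>0,\\
\cV^j,&L=0,\ \sigma>0,\\
\{(y,y|_\Gamma):y\in H^j(\Omega)\},&L=\sigma=0,
\end{cases}
\]
with their natural norms, and write $\cW=\cW^1$. On $\cV^1$ and $\cW$,
respectively, define
\begin{align*}
a(\bm y,\bm z)&=\int_\Omega\nabla y\cdot\nabla z\dd x
+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma\dd S,\\
b(\bm y,\bm z)&=\int_\Omega\nabla y\cdot\nabla z\dd x
+\sigma\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma\dd S
+\frac1L\int_\Gamma(y-y_\Gamma)(z-z_\Gamma)\dd S,
\end{align*}
where the last integral is omitted if $L=0$, and the middle one if $\sigma=0$.
The operator $A\bm y=(-\Delta y,\dn y-\Delta_\Gamma y_\Gamma)$ satisfies
$(A\bm y,\bm z)=a(\bm y,\bm z)$ for $\bm y\in\cV^2$, $\bm z\in\cV^1$.

Both quadratic forms vanish only on constants, so Rellich's theorem gives the
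Poincar\'e inequalities
\begin{equation}\label{Poin}
\|\bP\bm y\|_{\cV^1}^2\le Ca(\bm y,\bm y),\qquad
\|\bP\bm y\|_{\cW}^2\le Cb(\bm y,\bm y).
\end{equation}
Let $\cW'_{(0)}$ consist of the functionals on $\cW$ that annihilate constants.
Define $\cN:\cW'_{(0)}\to\cW_{(0)}$ by
$b(\cN\bm y,\cdot)=\langle\bm y,\cdot\rangle$. Then
$(\bm y,\bm z)_*=\langle\bm y,\cN\bm z\rangle$ is an inner product on
$\cW'_{(0)}$, whose norm $\|\cdot\|_*$ is equivalent to the dual norm. Since
$\cV^1\subset\cW$,
\begin{equation}\label{interp}
\|\bm y\|_2^2=b(\cN\bm y,\bm y)\le C\|\bm y\|_*\,a(\bm y,\bm y)^{1/2},
\qquad\forall\,\bm y\in\cV^1_{(0)}.
\end{equation}

\subsection{The initial boundary value problem}

Write $F=\widehat\beta+\widehat\pi$ and
$G=\widehat\beta_\Gamma+\widehat\pi_\Gamma$, the hats denoting primitives. Our
hypotheses are those of \cite{LW}.
\begin{description}
\item[(A1)] $\widehat\beta,\widehat\beta_\Gamma\in C([-1,1])\cap C^2(-1,1)$
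vanish at $0$ together with their derivatives $\beta,\beta_\Gamma$. Moreover,
$\beta(r),\beta_\Gamma(r)\to\pm\infty$ as $r\to\pm1$, and
$\beta',\beta_\Gamma'\ge\varpi$ for some $\varpi>0$.
\item[(A2)] $|\beta|\le\varrho|\beta_\Gamma|+c_0$ on $(-1,1)$ for some
$\varrho,c_0>0$.
\item[(A3)] $\pi$ and $\pi_\Gamma$ are Lipschitz on $\mathbb{R}$, with a common
constant $K$.
\item[(A4)] $\bph_0=(\varphi_0,\psi_0)\in\cV^1$, $|\bph_0|\le1$ and
$m_0:=\mean(\bph_0)\in(-1,1)$.
\end{description}
Put $\bph=(\varphi,\psi)$, $\bmu=(\mu,\theta)$,
$\bbe(\bph)=(\beta(\varphi),\beta_\Gamma(\psi))$ and
$\bpi(\bph)=(\pi(\varphi),\pi_\Gamma(\psi))$.

\begin{definition}\label{D:weak}
A global weak solution is a pair $(\bph,\bmu)$ with $\bph(0)=\bph_0$ and
$|\bph|<1$ a.e., such that for every $T>0$
\begin{gather*}
\bph\in L^\infty(0,T;\cV^1)\cap L^2(0,T;\cV^2),\qquad
\bph-m_0\in H^1(0,T;\cW'_{(0)}),\\
\bmu\in L^2(0,T;\cW),\qquad \bbe(\bph)\in L^2(0,T;\cL^2),
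\end{gather*}
and, for a.a.\ $t>0$,
\begin{gather}
\langle\bph',\bm y\rangle+b(\bmu,\bm y)=0,\qquad\forall\,\bm y\in\cW,
\label{W1}\\
A\bph+\bbe(\bph)=\bm f:=\bmu-\bpi(\bph)\qquad\text{in }\cL^2.\label{W2}
\end{gather}
\end{definition}

Under (A1)--(A4) such a solution exists and is unique \cite{CF,LW0}. We use
nothing about it beyond the definition. By \eqref{interp},
$\bph\in C([0,\infty);\cL^2)$. Hence a bound for $\bph(t)$ in $\cL^\infty$ or
$\cV^2$ that holds for a.a.\ $t\ge t_0$ holds for all $t\ge t_0$.

A constant is called \emph{structural} if it depends only on $\Omega$, $L$,
$\sigma$, the potentials and $m_0$. Outside Section \ref{S:long}, the letters
$c$ and $C$ denote positive structural constants.

\subsection{Statement of main results}

In all four theorems we assume \eqref{choice} and (A1)--(A4), and $(\bph,\bmu)$
is the global weak solution. They correspond, in order, to
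\cite[Theorems 2.1--2.4]{LW}.

\begin{theorem}\label{T:reg}
For every $\eta>0$,
\begin{gather*}
\bph\in L^\infty(\eta,\infty;\cV^2),\qquad
\bph'\in L^\infty(\eta,\infty;\cW'_{(0)})
\cap L^2_{\mathrm{uloc}}(\eta,\infty;\cV^1_{(0)}),\\
\bmu\in L^\infty(\eta,\infty;\cW)\cap L^2_{\mathrm{uloc}}(\eta,\infty;\cW^2),
\qquad \bbe(\bph)\in L^\infty(\eta,\infty;\cL^q).
\end{gather*}
Here $q<\infty$ is arbitrary if $d=2$. If $d=3$, then $q\le6$ for $\sigma>0$
and $q\le4$ for $\sigma=0$.
\end{theorem}

\begin{theorem}\label{T:ev}
There are a structural constant $\delta_1\in(0,1)$ and a time
$T_{\mathrm{SP}}>0$ such that
\[
\|\varphi(t)\|_{L^\infty(\Omega)}\le1-\delta_1,\qquad
\|\psi(t)\|_{L^\infty(\Gamma)}\le1-\delta_1,
\qquad\forall\,t\ge T_{\mathrm{SP}}.
\]
\end{theorem}

Instantaneous separation is proved under the growth condition of \cite{GP}:
\begin{description}
\item[(A5)] For some $\kappa>1/2$, we have
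$1/|\beta(\pm(1-2\delta))|=O(|\ln\delta|^{-\kappa})$ as $\delta\to0^+$.
\end{description}

\begin{theorem}\label{T:inst}
Let $d=2$ and assume also {\rm(A5)}. For every $\eta>0$ there is
$\delta_2\in(0,1)$ such that
\[
\|\varphi(t)\|_{L^\infty(\Omega)}\le1-\delta_2,\qquad
\|\psi(t)\|_{L^\infty(\Gamma)}\le1-\delta_2,\qquad\forall\,t\ge\eta.
\]
One can take $\delta_2=\exp\big(-C(1+1/\eta)^{2/(2\kappa-1)}\big)$ with $C$
structural.
\end{theorem}

\begin{theorem}\label{T:conv}
Assume also that $\beta,\beta_\Gamma$ are real analytic on $(-1,1)$ and
$\pi,\pi_\Gamma$ are real analytic on $\mathbb{R}$. Then there is
$\bph_\infty\in\cV^2$ with $\mean(\bph_\infty)=m_0$ and
\begin{equation}\label{steady}
A\bph_\infty+\bbe(\bph_\infty)+\bpi(\bph_\infty)
=\mean\big(\bbe(\bph_\infty)+\bpi(\bph_\infty)\big),
\end{equation}
such that
\begin{equation}\label{rate}
\|\bph(t)-\bph_\infty\|_{\cV^2}\le C(1+t)^{-\theta^*/(1-2\theta^*)},
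\qquad\forall\,t\ge1 .
\end{equation}
Here $\theta^*\in(0,1/2)$ depends on $\bph_\infty$, and $C$ depends on the
solution.
\end{theorem}

\begin{remark}
In \cite{LW}, $\delta_2$ is allowed to depend on $E(\bph_0)$, and the rate
\eqref{rate} is stated in $\cV^1$. Our constant in \eqref{rate} involves the
time after which the orbit stays near $\bph_\infty$. This dependence is not
listed in \cite{LW}, but it is present in the standard argument invoked there.
We do not claim that $C$ is uniform over all data with the same energy and limit.
\end{remark}

\section{Regularity of global weak solutions}\label{S:reg}

\subsection{Energy equality and the chemical potential}\label{S:diss}

Equation \eqref{W1} says that $\cN\bph'=-\bP\bmu$. We set
\[
D(t)=b(\bmu(t),\bmu(t))=\|\bph'(t)\|_*^2,\qquad E(t)=E(\bph(t)).
\]

\begin{lemma}\label{L:diss}
We have $\bph\in H^1_{\mathrm{loc}}((0,\infty);\cV^1)$. The function $E$ is
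locally absolutely continuous on $(0,\infty)$, with $E'=-D$. For a.a.\ $t>0$
and all $r\in(0,1]$ with $r<t$,
\begin{equation}\label{diss}
D(t)+\int_{t-r/2}^ta(\bph',\bph')\dd s\le\frac Cr\int_{t-r}^tD\dd s
=\frac Cr\big(E(t-r)-E(t)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $h>0$, let $\partial_t^h$ be the forward difference quotient and
$\bm v=\partial_t^h\bph$, which has zero mean. By \eqref{W1}, \eqref{W2}, the
monotonicity of $\bbe$ and \eqref{interp},
\[
\frac12\frac{\mathrm{d}}{\mathrm{d}t}\|\bm v\|_*^2
=-(\partial_t^h\bmu,\bm v)\le-a(\bm v,\bm v)+K\|\bm v\|_2^2
\le-\frac12a(\bm v,\bm v)+C\|\bm v\|_*^2 .
\]
Multiply this inequality at time $s$ by $s-(t-r)$ and integrate over $(t-r,t)$
to get
\[
r\|\bm v(t)\|_*^2+\frac r2\int_{t-r/2}^ta(\bm v,\bm v)\dd s
\le C\int_{t-r}^t\|\bm v\|_*^2\dd s .
\]
As $h\to0$, $\bm v\to\bph'$ in $\cW'_{(0)}$, both for a.a.\ $t$ and in
$L^2_{\mathrm{loc}}$. Weak lower semicontinuity and \eqref{Poin} give
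$\bph'\in L^2_{\mathrm{loc}}((0,\infty);\cV^1)$ and the inequality in
\eqref{diss}. The chain rule (Lemma \ref{A:chain}) now applies and yields
$E'=a(\bph,\bph')+(\bbe(\bph)+\bpi(\bph),\bph')=(\bmu,\bph')=-D$.
\end{proof}

\begin{lemma}\label{L:mu}
For a.a.\ $t>0$,
\begin{equation}\label{mu}
a(\bph(t),\bph(t))+D(t)^{1/2}+\|\bmu(t)\|_{\cW}\le C(1+1/t).
\end{equation}
Moreover, $E(t)$ decreases to a finite limit $E_\infty$, and
\begin{equation}\label{decay}
\|\bP\bmu(t)\|_2^2\le CD(t)\le C\big(E(t-1)-E_\infty\big),
\qquad\text{for a.a.\ }t>1.
\end{equation}
\end{lemma}

\begin{proof}
As in \cite{MZ}, we use $\beta(r)(r-m_0)\ge c|\beta(r)|-C$ and its analogue for
$\beta_\Gamma$; to see these, distinguish whether $|r|\ge(1+|m_0|)/2$ or not.
Test \eqref{W2} with $\bph-m_0$, which has zero mean and is bounded by $2$:
\[
a(\bph,\bph)+c\|\bbe(\bph)\|_1\le C+(\bP\bmu-\bpi(\bph),\bph-m_0)
\le C(1+D^{1/2}).
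\]
Testing with $1$ gives $\mean(\bmu)=\mean(\bbe(\bph)+\bpi(\bph))$. Hence, by
\eqref{Poin},
\begin{equation}\label{mean}
a(\bph,\bph)+\|\bmu\|_{\cW}\le C(1+D^{1/2}).
\end{equation}
As $F$ and $G$ are bounded on $[-1,1]$, it follows that
$-C\le E\le C_1(1+D^{1/2})$ with $C_1$ structural. Thus $y=E-C_1$ is
nonincreasing, and $y'\le-y^2/C_1^2$ as long as $y>0$. Therefore
$E(t)\le C_1+C_1^2/t$. Taking $r=\min\{1,t/2\}$ in \eqref{diss} gives
$D(t)\le C(1+1/t)^2$, and \eqref{mu} follows from \eqref{mean}. Taking $r=1$
gives \eqref{decay}.
\end{proof}

\subsection{Proof of Theorem \ref{T:reg}}

This subsection is not used in Section \ref{S:sep}. The assertions on $\bph'$
and $\bmu$ follow from \eqref{diss}, \eqref{mu} and Lemma \ref{A:ell}(ii).
It remains to bound $\bph$ and $\bbe(\bph)$. We may assume $q\ge2$. Below,
``bounded'' means uniformly for a.a.\ $t\ge\eta$.

By \eqref{mu} and Lemma \ref{A:emb}, $\bm f=(f,f_\Gamma)$ is bounded in $\cL^q$.
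Let $\beta_n=\max\{-n,\min\{\beta,n\}\}$, a nondecreasing Lipschitz function,
and $\bm\xi=(\beta_n(\varphi),\beta_n(\psi))\in\cV^1$. Test \eqref{W2} with
$|\bm\xi|^{q-2}\bm\xi$. The gradient terms are nonnegative, and $\beta_\Gamma$
has the sign of $\beta$, so (A2) gives
\[
\min\{1,1/\varrho\}\,\|\bm\xi\|_q^q
\le\big\||\bm f|+c_0/\varrho\big\|_q\|\bm\xi\|_q^{q-1}.
\]
Letting $n\to\infty$, we see that $\beta(\varphi)$, and hence $\Delta\varphi$,
is bounded in $L^q(\Omega)$. Testing the boundary component of \eqref{W2} alone
in the same way, with truncations of $\beta_\Gamma$, gives
\begin{equation}\label{bdry}
\|\beta_\Gamma(\psi)\|_{L^q(\Gamma)}\le\|f_\Gamma-\dn\varphi\|_{L^q(\Gamma)}.
\end{equation}
We use these two facts with $q=2$. By Lemma \ref{A:ell}(i) and the trace
inequality,
\[
\|\bph\|_{\cV^2}\le C_\eta+C\|\dn\varphi\|_{L^2(\Gamma)}
\le C_\eta+C\|\varphi\|_{H^1(\Omega)}^{1/2}\|\varphi\|_{H^2(\Omega)}^{1/2}.
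\]
Together with \eqref{mu}, this bounds $\bph$ in $\cV^2$.

Consequently $\dn\varphi$ is bounded in $H^{1/2}(\Gamma)$, and \eqref{bdry}
finishes the proof if $d=2$ or $q\le4$. In the remaining case $d=3$,
$4<q\le6$, we know that $\Delta\varphi$ is bounded in $L^3(\Omega)$ and $\psi$
in $H^2(\Gamma)\subset W^{5/3,3}(\Gamma)$. By Lemma \ref{A:ell}(iii), $\varphi$
is bounded in $W^{2,3}(\Omega)$. So $\dn\varphi$ is bounded in
$W^{2/3,3}(\Gamma)\subset L^6(\Gamma)$, and \eqref{bdry} applies again. \qed

\section{Separation properties of global weak solutions}\label{S:sep}

For $k\in(0,1)$, set
\[
\Lambda(k)=\min\{\beta(k),\,-\beta(-k),\,\beta_\Gamma(k),\,-\beta_\Gamma(-k)\}.
\]
By (A1), $\Lambda(k)\to\infty$ as $k\to1$. Both separation theorems rest on the
following lemma.

\begin{lemma}[Comparison]\label{L:key}
Let $\bm u\in\cV^2$ satisfy $|\bm u|<1$ a.e.\ and
$A\bm u+\bbe(\bm u)=\bm f\in\cL^2$. Then
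\begin{equation}\label{key}
\|\bm u\|_\infty\le k+C_0\big\|\big(|\bm f|-\Lambda(k)\big)^+\big\|_2,
\qquad\forall\,k\in(0,1),
\end{equation}
where $C_0$ depends only on $\Omega$ and $\varpi$.
\end{lemma}

\begin{proof}
Put $\bm g=(|\bm f|-\Lambda(k))^+$ and let $\bm w\in\cV^2$ solve the linear
problem
\[
A\bm w+\varpi\bm w=\bm g .
\]
Testing with the negative part of $\bm w$ shows that $\bm w\ge0$. Lemma
\ref{A:ell}(i) and the embedding $\cV^2\subset\cL^\infty$, valid for $d\le3$,
give $\|\bm w\|_\infty\le C_0\|\bm g\|_2$.

Let $\bm z=(\bm u-k-\bm w)^+\in\cV^1$. Where $\bm z>0$ we have $\bm u>k$, so
$\bbe(\bm u)\ge\Lambda(k)+\varpi(\bm u-k)$ by (A1). Since
$\bm f-\bm g\le\Lambda(k)$, at these points
\[
A(\bm u-\bm w)=\bm f-\bm g-\bbe(\bm u)+\varpi\bm w
\le-\varpi(\bm u-k-\bm w)=-\varpi\bm z .
\]
Hence
$0\le a(\bm z,\bm z)=(A(\bm u-\bm w),\bm z)\le-\varpi\|\bm z\|_2^2$.
Thus $\bm z=0$, that is, $\bm u\le k+\bm w$. The same argument for $-\bm u$,
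with the nonlinearity $r\mapsto-\bbe(-r)$, gives $-\bm u\le k+\bm w$.
\end{proof}

\subsection{Instantaneous separation in two dimensions}

\begin{proof}[\textbf{Proof of Theorem \ref{T:inst}}]
By \eqref{mu} and Lemma \ref{A:emb}, the function $\bm f=\bmu-\bpi(\bph)$
satisfies
\[
\|\bm f(t)\|_{2p}\le R\sqrt p\qquad\text{for a.a.\ }t\ge\eta
\text{ and all }p\ge1,\qquad R:=C(1+1/\eta).
\]
Given $p\ge1$, put $\delta=e^{-p}$ and $\lambda=e^2R\sqrt p$. Since
$(s-\lambda)^+\le\lambda(s/\lambda)^p$ for $s\ge0$,
\[
\big\|(|\bm f(t)|-\lambda)^+\big\|_2
\le\lambda\Big(\frac{\|\bm f(t)\|_{2p}}{\lambda}\Big)^p\le\lambda\delta^2 .
\]
By (A5) and (A2), $\Lambda(1-2\delta)\ge cp^\kappa$ for large $p$. As
$\kappa>1/2$, we can fix $p$ so large that
\begin{equation}\label{cond}
\lambda\le cp^\kappa\le\Lambda(1-2\delta)\qquad\text{and}\qquad
C_0\,cp^\kappa\delta\le1 .
\end{equation}
Indeed, $p=C(1+1/\eta)^{2/(2\kappa-1)}$ works for a large structural $C$.
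Lemma \ref{L:key} with $k=1-2\delta$ now gives
\[
\|\bph(t)\|_\infty\le1-2\delta+C_0\lambda\delta^2\le1-\delta
\]
for a.a.\ $t\ge\eta$, and therefore for all $t\ge\eta$.
\end{proof}

\subsection{The eventual separation property}

\begin{proof}[\textbf{Proof of Theorem \ref{T:ev}}]
By \eqref{mu}, there is a structural $M$ with
$|\mean(\bmu)|+\|\bpi(\bph)\|_\infty\le M$ for a.a.\ $t\ge1$, so that
$|\bm f|\le M+|\bP\bmu|$. Choose $\delta_1\in(0,1/2)$ with
$\Lambda(1-2\delta_1)\ge M$. By Lemma \ref{L:key} and \eqref{decay},
\[
\|\bph(t)\|_\infty\le1-2\delta_1+C_0\|\bP\bmu(t)\|_2
\le1-2\delta_1+C\big(E(t-1)-E_\infty\big)^{1/2}
\]
for a.a.\ $t>1$. The last term is at most $\delta_1$ from some time
$T_{\mathrm{SP}}>1$ on.
\end{proof}

\begin{remark}
Once a weak solution is given, Theorem \ref{T:ev} does not use (A2), and
Theorem \ref{T:inst} uses it only to pass (A5) on to $\beta_\Gamma$. For the
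existence of $\delta_2$, both hypotheses can be replaced by
$\limsup_{\delta\to0}\Lambda(1-2\delta)/|\ln\delta|^{1/2}=\infty$, since a
single $\delta$ with $\lambda\le\Lambda(1-2\delta)$ and $C_0\lambda\delta\le1$
suffices.
\end{remark}

\section{Long-time behavior}\label{S:long}

In this section the potentials are analytic, and constants may depend on the
solution. For $\bm u\in\cV^2$ with $\|\bm u\|_\infty<1$, put
\[
\cM(\bm u)=A\bm u+\bP\big(\bbe(\bm u)+\bpi(\bm u)\big)\in\cL^2_{(0)}.
\]
Then $\cM(\bph(t))=\bP\bmu(t)$ for a.a.\ $t\ge T_{\mathrm{SP}}$, and
\eqref{steady} reads $\cM(\bph_\infty)=0$. We need the {\L}ojasiewicz-Simon
inequality (cf.\ \cite[Lemma 5.2]{FW}), which we prove by Simon's reduction
\cite{Simon}.

\begin{lemma}\label{L:LS}
Let $\bm\zeta\in\cV^2$, $\|\bm\zeta\|_\infty<1$ and $\cM(\bm\zeta)=0$. There is
$\theta^*\in(0,1/2)$ such that, for all sufficiently small
$\bm v\in\cV^2_{(0)}$,
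\[
|E(\bm\zeta+\bm v)-E(\bm\zeta)|^{1-\theta^*}\le C\|\cM(\bm\zeta+\bm v)\|_2 .
\]
\end{lemma}

\begin{proof}
Since $\cV^2\subset\cL^\infty$, the maps $J(\bm v)=E(\bm\zeta+\bm v)$ and
$B(\bm v)=\cM(\bm\zeta+\bm v)$ are analytic near $0\in\cV^2_{(0)}$, and
$J'(\bm v)\bm h=(B(\bm v),\bm h)$. The operator
$B'(0):\cV^2_{(0)}\to\cL^2_{(0)}$ is symmetric, and it is a compact
perturbation of the isomorphism $A+\varpi$. Hence its kernel $N$ is finite
dimensional. If $\Pi$ is the $\cL^2$-orthogonal projection onto $N$, then
$B'(0)+\Pi$ is injective and of index zero. So $B+\Pi$ has an analytic local
inverse $\Psi$ with $\Psi(0)=0$.

For small $\bm v$, put $\widetilde{\bm v}=\Psi(\Pi\bm v)$. From
$\bm v=\Psi(B(\bm v)+\Pi\bm v)$ we get
$\|\bm v-\widetilde{\bm v}\|_{\cV^2}\le C\|B(\bm v)\|_2$. Thus
$\|B\|_2\le C\|B(\bm v)\|_2$ on the segment from $\bm v$ to
$\widetilde{\bm v}$. The analytic function $g=J\circ\Psi|_N$ therefore satisfies
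\[
|J(\bm v)-g(\Pi\bm v)|\le C\|B(\bm v)\|_2^2,\qquad
|\nabla g(\Pi\bm v)|\le C\|B(\widetilde{\bm v})\|_2\le C\|B(\bm v)\|_2 .
\]
Lemma \ref{A:Loj} gives
$|g(\Pi\bm v)-J(0)|\le C\|B(\bm v)\|_2^{1/(1-\theta^*)}$, trivially so if
$N=\{0\}$. Since $1/(1-\theta^*)<2$, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:conv}}]
The nonlinearities are Lipschitz on $[-1+\delta_1,1-\delta_1]$. If
$\bm u_1,\bm u_2\in\cV^2$ take values in this interval and have the same mean,
then Lemma \ref{A:ell}(i), \eqref{interp} and Young's inequality give
\begin{equation}\label{stab}
\|\bm u_1-\bm u_2\|_{\cV^2}
\le C\|\cM(\bm u_1)-\cM(\bm u_2)\|_2+C\|\bm u_1-\bm u_2\|_* .
\end{equation}
Let $Z(t)=E(t)-E_\infty$. By \eqref{mu} we can choose $t_n\to\infty$, outside
the exceptional null sets, such that $\bph(t_n)$ converges in $\cL^2$. By
Theorem \ref{T:ev}, \eqref{decay} and \eqref{stab}, it converges in $\cV^2$.
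The limit $\bph_\infty$ has mean $m_0$ and satisfies
$|\bph_\infty|\le1-\delta_1$, $\cM(\bph_\infty)=0$ and
$E(\bph_\infty)=E_\infty$. Using \eqref{decay} and \eqref{stab} once more,
\begin{equation}\label{upgrade}
\|\bph(t)-\bph_\infty\|_{\cV^2}\le CZ(t-1)^{1/2}+C\|\bph(t)-\bph_\infty\|_*,
\qquad\text{for a.a.\ }t\ge T_{\mathrm{SP}}.
\end{equation}
By Theorem \ref{T:reg}, it suffices to prove \eqref{rate} for large $t$. If $Z$
vanishes at some time, then $\bph=\bph_\infty$ from that time on. So assume
$Z>0$.

By \eqref{upgrade} and Lemma \ref{L:LS}, there are $\rho,T_1>0$ such that
$Z^{1-\theta^*}\le CD^{1/2}$ at a.a.\ times $t\ge T_1$ for which
$\|\bph(t)-\bph_\infty\|_*<\rho$. At such times
\begin{equation}\label{length}
\|\bph'\|_*=D^{1/2}\le-C_2\,(Z^{\theta^*})',\qquad Z'\le-cZ^{2-2\theta^*}.
\end{equation}
Fix $t_n\ge T_1$ with
$\|\bph(t_n)-\bph_\infty\|_*+C_2Z(t_n)^{\theta^*}<\rho$. Integrating the first
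inequality from $t_n$ shows that $\|\bph(t)-\bph_\infty\|_*$ never reaches
$\rho$ afterwards. So \eqref{length} holds a.e.\ on $(t_n,\infty)$. Integrate
the first inequality from $t$ to $t_j$ and let $j\to\infty$, and integrate the
second from $t_n$ to $t$. This yields
\[
\|\bph(t)-\bph_\infty\|_*\le C_2Z(t)^{\theta^*},\qquad
Z(t)\le C(1+t)^{-1/(1-2\theta^*)},\qquad\forall\,t\ge t_n .
\]
Inserting these bounds in \eqref{upgrade} proves \eqref{rate}.
\end{proof}

\appendix
\section{Useful tools}

The first lemma collects linear elliptic estimates. For (i), and for (ii) with
$\sigma>0$, see \cite[Theorem 3.3]{KL} and \cite[Lemma C]{CF}. Part (ii) with
$\sigma=0$ and part (iii) are the usual estimates for the Neumann and Dirichlet
problems \cite[Chapter 2]{Gr}.

\begin{lemma}\label{A:ell}
{\rm(i)} For $\varpi>0$, the operator $A+\varpi:\cV^2\to\cL^2$ is an
isomorphism.

{\rm(ii)} If $\bm y\in\cW$, $\bm g\in\cV^1$ and $b(\bm y,\bm z)=(\bm g,\bm z)$
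for all $\bm z\in\cW$, then
$\|\bm y\|_{\cW^2}\le C(\|\bm g\|_{\cV^1}+\|\bm y\|_{\cW})$.

{\rm(iii)} If $y\in H^1(\Omega)$, then
$\|y\|_{W^{2,3}(\Omega)}\le
C(\|\Delta y\|_{L^3(\Omega)}+\|y\|_{W^{5/3,3}(\Gamma)})$ whenever the
right-hand side is finite.
\end{lemma}

\begin{lemma}\label{A:emb}
If $d=3$, then $\cW\subset\cL^6$ for $\sigma>0$ and $\cW\subset\cL^4$ for
$\sigma=0$. If $d=2$, then $\|\bm y\|_p\le C\sqrt p\,\|\bm y\|_{\cW}$ for all
$p\in[2,\infty)$, with $C$ independent of $p$.
\end{lemma}

\begin{proof}
The case $d=3$ is the Sobolev and trace embedding. For $d=2$, the bound
$\|y\|_{L^p(\Omega)}\le C\sqrt p\,\|y\|_{H^1(\Omega)}$ is Trudinger's inequality
\cite{Tr}. If $\sigma>0$, use $H^1(\Gamma)\subset L^\infty(\Gamma)$ for the
boundary component. If $\sigma=0$, the $W^{1,1}$ trace inequality for $|y|^p$
gives
$\|y\|_{L^p(\Gamma)}^p\le Cp\|y\|_{L^{2p-2}(\Omega)}^{p-1}\|y\|_{H^1(\Omega)}$,
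and the bulk estimate applies.
\end{proof}

\begin{lemma}[{\cite[Lemme 3.3]{Br}}]\label{A:chain}
Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $H$.
If $u\in H^1(s,t;H)$, $\xi\in L^2(s,t;H)$ and $\xi\in\partial\Phi(u)$ a.e., then
$\Phi(u)$ is absolutely continuous on $[s,t]$, with derivative $(\xi,u')_H$.
\end{lemma}

\begin{lemma}[\cite{Lo}]\label{A:Loj}
If $g$ is real analytic near $0\in\mathbb{R}^n$, there are
$\theta^*\in(0,1/2)$ and $C>0$ such that
$|g(x)-g(0)|^{1-\theta^*}\le C|\nabla g(x)|$ for all $x$ near $0$.
\end{lemma}

\end{document}
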